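\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{refcount}

\newcommand{\conv}{\mathrm{conv}}
\renewcommand{\Re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\introcounter}[1]{\setcounterref{introthm}{#1}\addtocounter{introthm}{-1}}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Diversities of Negative Type Are Polynomially Far from $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite diversity has {\em negative type} exactly when it is realized by the generalized circumradius with respect to a simplex. These diversities are the analogs of metrics of negative type, which embed into $L_1$ with distortion $O(\sqrt{\log n})$ and underlie the semidefinite approach to sparsest cut. Wu, Bryant and Tupper asked how well an $n$-point diversity of negative type embeds into $L_1$. The known bounds on the distortion were $\Omega(\sqrt{\log n})$ and $O(n)$. We show that the worst-case distortion is polynomial: it is at least $n^{1/100}$ and at most $O(n^{1/3}\log^2 n)$. Consequently the negative-type relaxation of hypergraph sparsest cut has a polynomial integrality gap.
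\end{abstract}

Let $K$ be a convex body in $\Re^d$. The {\em generalized circumradius} of a finite set $A\subseteq\Re^d$ with {\em kernel} $K$ is
\[R(A,K)=\min\{\lambda\ge0: A\subseteq\lambda K+x\mbox{ for some }x\in\Re^d\}.\]
Bryant, Huber, Moulton and Tupper \cite{BHMT} showed that $R(\cdot,K)$ is a {\em diversity} in the sense of \cite{BT12}. That is, it is a non-negative function $\delta$ on the finite subsets of a set $X$ such that
\begin{enumerate}
\item[(D1)] $\delta(A)=0$ exactly when $|A|\le1$;
\item[(D2)] $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$.
\end{enumerate}

This paper compares two diversities on $\Re^d$. The first is the {\em $L_1$ diversity}
\[\delta_1(A)=\sum_{i=1}^d\Big(\max_{a\in A}a_i-\min_{a\in A}a_i\Big).\]
The second is the generalized circumradius whose kernel is the simplex $K_d=-\conv(0,e_1,\ldots,e_d)$. By \cite{BHMT} it is given by
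\begin{equation}\label{eq:simplex}
R(A,K_d)=\sum_{i=1}^d\max_{a\in A}a_i-\min_{a\in A}\sum_{i=1}^da_i .
\end{equation}

A finite diversity has {\em negative type} if $\sum_{A,B}x_Ax_B\,\delta(A\cup B)\le0$ for every vector $x$ which is indexed by the non-empty subsets of $X$ and sums to zero. The diversities of negative type are precisely the finite diversities which embed isometrically into \eqref{eq:simplex} for some $d$ \cite{WBT,BHMT}. They are also precisely those which embed into some Minkowski linear diversity \cite{BT24}, and they include all finite $L_1$ diversities.

A finite diversity $(X,\delta)$ embeds into $L_1$ with {\em distortion} $D$ if there is a map $\phi:X\to\Re^k$, for some $k$, such that
\[\delta(A)\le\delta_1(\phi(A))\le D\,\delta(A)\qquad\mbox{for all }A\subseteq X.\]
We ask how large $D$ has to be when $\delta$ has negative type and $|X|=n$.

The question comes from the theory of metric embeddings. Linial, London and Rabinovich \cite{LLR} showed that embeddings into $L_1$ govern the quality of relaxations of the sparsest cut problem. Goemans and Linial conjectured that metrics of negative type embed into $L_1$ with constant distortion. The conjecture is false \cite{KV}, but the worst-case distortion is only $\Theta(\sqrt{\log n})$ \cite{ARV,ALN,NY,CNR}. Bryant and Tupper \cite{BT14} extended the framework of \cite{LLR} from graphs and metrics to hypergraphs and diversities, and the prospect of similarly good bounds is a main motivation for diversities of negative type \cite{WBT,BT24}.

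Wu, Bryant and Tupper \cite{WBT} found diversities of negative type which require distortion $\Omega(\sqrt{\log n})$, and posed the best upper bound as an open problem. To our knowledge their lower bound has not been improved, and the only upper bound in the literature is the bound $n$ which holds for all diversities \cite{BT17,JS}. In one respect the diversity problem looks easier than the metric one, since the restriction of \eqref{eq:simplex} to pairs embeds into $L_1$ with no distortion at all. Our main result is that the distortion is nevertheless polynomial in $n$.

\introcounter{thm:lower}
\begin{introthm}
For every sufficiently large $n$ there is a diversity of negative type on $n$ points for which every embedding into $L_1$ has distortion at least $n^{1/100}$.
\end{introthm}

The proof uses the difference between typical and extreme distances in the Hamming cube $\{0,1\}^N$. Two steps of length $N/5$ can cover a distance of $2N/5$, but nearly always cover much less. A simplex kernel allows the exceptional pairs of steps to be discarded at very little cost. Harper's isoperimetric theorem shows that cuts cannot do the same.

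We also lower the upper bound by a polynomial factor.

\introcounter{thm:upper}
\begin{introthm}
Every diversity of negative type on $n\ge2$ points embeds into $L_1$ with distortion $O(n^{1/3}\log^2n)$.
\end{introthm}

The two theorems show that the worst-case distortion is $n^{\Theta(1)}$. They do not determine the exponent.

We give two applications. The first is that the negative-type relaxation of sparsest cut has a polynomial integrality gap when both supply and demand are hypergraphs (Corollary~\ref{cor:gap}). Thus no rounding procedure for this relaxation can give an analog of the results of \cite{ARV,ALN}. The second is that the circumradius with a simplex kernel cannot be well approximated by any sum of circumradii with symmetric, or nearly symmetric, kernels (Corollary~\ref{cor:kernels}).

\section{Simplices, sets and cuts}

We first fix notation and record the standard tools that we need. A set $U\subseteq X$ {\em splits} $A\subseteq X$ if $A$ meets both $U$ and $X\setminus U$. We put $\chi_U(A)=1$ in this case and $\chi_U(A)=0$ otherwise. A {\em cut sum} is a function $\sum_Uw_U\chi_U$ with all $w_U\ge0$. Cut sums are monotonic, and on a finite set they form a closed convex cone. A partition {\em splits} $A$ if one of its cells does.

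The following descriptions of our two classes are essentially those of \cite{BT14} and \cite{WBT}.

\begin{prop}\label{prop:basic}
Let $X$ be finite.
\begin{enumerate}
\item[(a)] The functions $A\mapsto\delta_1(\phi(A))$, where $\phi:X\to\Re^k$ and $k\ge1$, are exactly the cut sums.
\item[(b)] If $(X,\delta)$ has negative type, then there are sets $S_x$, $x\in X$, in a measure space $(\Omega,\mu)$, all of the same finite measure $m$, such that
\[\delta(A)=\mu\Big(\bigcup_{a\in A}S_a\Big)-m\qquad\mbox{for all non-empty }A\subseteq X.\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) We have $\delta_1(\phi(A))=\sum_i\int_\Re\chi_{\{x:\phi(x)_i>t\}}(A)\,dt$. Conversely, a cut sum is realized by taking one coordinate $w_U\mathbf 1_U$ for each $U$.

(b) We may assume that $X\subseteq\Re^d$ and that $\delta$ is given by \eqref{eq:simplex}. Append the coordinate $x_0=-\sum_{i\ge1}x_i$ to every point, so that $\delta(A)=\sum_{i=0}^d\max_{a\in A}a_i$. Choose $b$ larger than the absolute value of every coordinate, and let $S_x$ be the union of the intervals $[-b,x_i]$, $0\le i\le d$, placed in $d+1$ disjoint copies of $\Re$. The formula holds with Lebesgue measure and $m=(d+1)b$.
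\end{proof}

We write $\rho(x,y)=\delta(\{x,y\})$ for the induced metric. In the representation (b) it equals $\mu(S_x\setminus S_y)$. We will repeatedly use the following case of (D2):
\begin{equation}\label{eq:add}
\delta(A\cup\{x\})\le\delta(A)+\rho(x,a)\qquad\mbox{for all }a\in A.
\end{equation}

Next, let $h$ be the Hamming distance on $\{0,1\}^N$ and let $V(j)=\sum_{i\le j}\binom Ni$ be the size of a ball of radius $j$. Part (a) below is Harper's theorem \cite{Harper}; see also \cite[Section 16]{Bollobas}.

\begin{prop}\label{prop:harper}
Let $j,k\ge0$ be integers.
\begin{enumerate}
\item[(a)] If $F\subseteq\{0,1\}^N$ and $|F|\ge V(j)$, then at least $V(j+k)$ points lie within distance $k$ of $F$.
\item[(b)] The ratio $V(j+k)/V(j)$ is non-increasing in $j$.
\end{enumerate}
\end{prop}

Part (b) holds because the partial sums of a log-concave sequence are log-concave. We write $H$ for the binary entropy function. For fixed $0<p\le1/2$, both $\binom N{pN}$ and $V(pN)$ equal $2^{(H(p)+o(1))N}$.

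The remaining two tools are needed only for the upper bound. The first is the set version of the familiar fact that truncating an $L_1$ metric costs only a constant factor; compare the Schoenberg transform in \cite{DL}.

\begin{lem}\label{lem:cap}
For every cut sum $\zeta$ and every $M>0$ there is a cut sum $[\zeta]_M$ with
\[\tfrac14\min\{\zeta,M\}\le[\zeta]_M\le\min\{\zeta,M\}.\]
\end{lem}
\begin{proof}
Write $\zeta=\sum_Uw_U\chi_U$. Select the sets $U$ independently with probabilities $1-e^{-w_U/M}$, keep each selected set independently with probability $1/2$, and let $W$ be the symmetric difference of the sets kept. Put $[\zeta]_M=M\,\E\chi_W$.

The probability that some selected set splits $A$ is $p=1-e^{-\zeta(A)/M}$. If none does, then $W$ does not split $A$. If one does, then it separates two points of $A$, and $W$ separates them with conditional probability $1/2$. Hence $p/2\le\E\chi_W(A)\le p$. The lemma follows from $\frac12\min\{t,1\}\le1-e^{-t}\le\min\{t,1\}$.
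\end{proof}

The second is the random partition of C\u{a}linescu, Karloff and Rabani \cite{CKR}. We include the usual proof because we apply it to sets rather than pairs.

\begin{lem}\label{lem:partition}
Let $(X,\delta)$ be a diversity on $n$ points, let $L=1+\ln n$ and let $\Delta>0$. There is a random partition of $X$ into cells of $\rho$-diameter at most $\Delta$ which splits each $B\subseteq X$ with probability at most $4L\,\delta(B)/\Delta$, and which never splits $B$ if $\delta(B)\le\Delta/(2n)$.
\end{lem}
\begin{proof}
Replace by zero every distance that is at most $\Delta/(2n)$, and let $\rho'$ be the resulting shortest-path semimetric. Then $\rho-\Delta/2\le\rho'\le\rho$. Choose $\theta$ uniformly from $[0,\Delta/4]$ and, independently, a uniformly random ordering of $X$. Assign each $x$ to the first $z$ with $\rho'(x,z)\le\theta$, and group together the points assigned to the same $z$. The cells have $\rho$-diameter at most $\Delta$. Points at $\rho'$-distance zero lie in the same cell, which gives the last assertion.

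List $X$ as $z_1,\ldots,z_n$ in order of non-decreasing $\rho'$-distance from $B$. Let $z_j$ be the first point in the random ordering with $\rho'(z_j,B)\le\theta$. If $B$ is split, then
\[\rho'(z_j,B)\le\theta<\rho'(z_j,B)+\delta(B).\]
For a fixed $j$ these inequalities hold with probability at most $4\delta(B)/\Delta$. In addition $z_j$ must precede $z_1,\ldots,z_{j-1}$, an independent event of probability $1/j$. Summing over $j$ gives the bound.
\end{proof}

\section{A polynomial lower bound}

As in \cite{LLR,BT14}, we bound distortion from below by finding a linear inequality which every cut satisfies and which our diversity violates by a large factor.

Throughout this section $N$ is a sufficiently large multiple of $60$, and $Q=\{0,1\}^N$ with addition modulo $2$. Put
\[r=\frac N5,\qquad t=\frac{11N}{30},\qquad m=\binom Nr,\qquad M=\left\lceil\frac{2^N}m\right\rceil,\qquad \kappa=\frac{M\,V(r)}{V(2r-1)}.\]
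Note that $\kappa\le M$. Our ground set is
\[X=\{(x,w)\in Q\times Q:h(x,w)\le r\}.\]
To the point $(x,w)$ we attach the part of the sphere of radius $r$ about $x$ which lies in the ball of radius $t$ about $w$:
\[S_{(x,w)}=\{e\in Q:h(e,x)=r\mbox{ and }h(e,w)\le t\}.\]
Let $\psi(a)\in\Re^Q$ be the indicator vector of $S_a$. By \eqref{eq:simplex}, the circumradius of $\psi(A)$ with kernel $K_{2^N}$ is
\begin{equation}\label{eq:delta}
\delta(A)=\Big|\bigcup_{a\in A}S_a\Big|-\min_{a\in A}|S_a|.
\end{equation}
The map $\psi$ is not injective, so $\delta$ is only a semidiversity on $X$. It is a diversity on $\psi(X)$.

Spheres of radius $r$ about $M$ independent uniform points cover any given point of $Q$ with probability $1-(1-m2^{-N})^M>1/2$. We can therefore fix $Z\subseteq Q$ with $|Z|\le M$ such that the spheres of radius $r$ about the points of $Z$ cover at least half of $Q$. For $w,x,y\in Q$ define the following subsets of $X$:
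\begin{align*}
A_w&=\{(x',w):h(x',w)\le r\},\\
B_x&=\{(x,w'):h(x,w')\le r\},\\
C_y&=\{(y+z,y+z):z\in Z\}.
\end{align*}

We first estimate the diversity of these sets. Let
\[\gamma=\tfrac15H(\tfrac1{12})+\tfrac45H(\tfrac{11}{48}).\]

\begin{prop}\label{prop:values}
For all $w,x,y\in Q$,
\begin{enumerate}
\item[(a)] $\delta(A_w)\le V(t)$;
\item[(b)] $\delta(B_x)\le2^{\gamma N}$;
\item[(c)] $\delta(C_y)\ge2^{N-2}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Every $S_a$ with $a\in A_w$ lies in the ball of radius $t$ about $w$.

(b) Every $S_a$ with $a\in B_x$ lies in the sphere of radius $r$ about $x$. By \eqref{eq:delta} it is enough to show that each of these sets omits at most $2^{\gamma N}$ points of the sphere.

We may take $x=0$ and regard points of $Q$ as subsets of $\{1,\ldots,N\}$. Let $|w|=j\le r$, let $|e|=r$ and put $i=|e\cap w|$. Then $h(e,w)=r+j-2i$, so $e$ is omitted from $S_{(x,w)}$ only if $i<(r+j-t)/2$.

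Let $u=1/11$ and $v=11/37$, and give each $e\in Q$ the weight $u^{|e\cap w|}v^{|e\setminus w|}$. The total weight of $Q$ is $(1+u)^j(1+v)^{N-j}$. As $u<v$, each omitted point has weight at least $v^r(u/v)^{(r+j-t)/2}$. The number of omitted points is therefore at most
\[(1+u)^j(1+v)^{N-j}\,v^{-r}\,(v/u)^{(r+j-t)/2}.\]
Increasing $j$ by one multiplies this expression by $\sqrt{37}/4>1$, so it is largest when $j=r$. In that case $(r+j-t)/2=N/60$, and the expression equals
\[\big((1+u)u^{-1/12}\big)^{N/5}\big((1+v)v^{-11/48}\big)^{4N/5}=2^{\gamma N}.\]

(c) Since $t\ge r$, the set $S_{(x,x)}$ is the whole sphere of radius $r$ about $x$. The choice of $Z$ gives $\delta(C_y)\ge2^{N-1}-m\ge2^{N-2}$.
\end{proof}

Part (b) is where the asymmetry of the simplex is used. Different members of $B_x$ omit different small parts of the sphere. The circumradius \eqref{eq:delta} charges only for the largest of these parts, whereas the $L_1$ diversity of $\psi(B_x)$ charges for their union. The next inequality will show that no other map into $L_1$ avoids a loss of this kind.

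\begin{prop}\label{prop:poincare}
Every cut sum $\eta$ on $X$ satisfies
\begin{equation}\label{eq:poincare}
\sum_{y\in Q}\eta(C_y)\le3\kappa\sum_{w\in Q}\eta(A_w)+4M\sum_{x\in Q}\eta(B_x).
\end{equation}
\end{prop}
\begin{proof}
By linearity we may assume that $\eta=\chi_U$. Write $a=\sum_w\chi_U(A_w)$, $b=\sum_x\chi_U(B_x)$ and $c=\sum_y\chi_U(C_y)$. Let
\[F=\{x\in Q:B_x\subseteq U\},\qquad G=\{x\in Q:B_x\cap U=\emptyset\},\]
so that $|Q\setminus G|=|F|+b$. After replacing $U$ by its complement if necessary, we have $|F|\le2^{N-1}$.

If $U$ splits $C_y$, then $y+z\notin G$ for some $z\in Z$. Hence $c\le M(|F|+b)$. As also $c\le2^N$, we obtain
\begin{equation}\label{eq:c}
c\le\min\{2^N,M|F|\}+Mb.
\end{equation}
This proves the result when $F=\emptyset$, so suppose that $F\neq\emptyset$.

Let $F^+$ be the set of points within distance $r$ of $F$. If $w\in F^+\cap G$, then $A_w$ contains a point $(x,w)$ with $x\in F$, which is in $U$. It also contains $(w,w)$, which is not in $U$. Hence
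\begin{equation}\label{eq:a}
a\ge|F^+\cap G|\ge|F^+|-|F|-b.
\end{equation}

Choose $i\ge1$ with $V(i-1)\le|F|<V(i)$. Since $V(N/2)>2^{N-1}$ we have $i\le N/2$. Proposition~\ref{prop:harper}(a) gives $|F^+|\ge V(i+r-1)$, and then Proposition~\ref{prop:harper}(b) gives
\[\frac{|F^+|}{|F|}\ge\frac{V(i+r-1)}{V(i)}\ge\frac{V(N/2+r-1)}{V(N/2)}\ge\frac32.\]
The last step holds for large $N$ because the final ratio tends to $2$. Together with \eqref{eq:a} this shows that
\begin{equation}\label{eq:Fplus}
|F^+|\le3(a+b).
\end{equation}

We claim that $\min\{2^N,M|F|\}\le\kappa|F^+|$. If $i\le r$, then Proposition~\ref{prop:harper}(b) gives $|F^+|/|F|\ge V(2r-1)/V(r)$, which says that $M|F|\le\kappa|F^+|$. If $i>r$, then $|F^+|\ge V(2r-1)$, and so $\kappa|F^+|\ge MV(r)\ge2^N$. This proves the claim.

By \eqref{eq:c} and \eqref{eq:Fplus} we conclude that $c\le3\kappa(a+b)+Mb\le3\kappa a+4Mb$.
\end{proof}

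We can now prove the main result.

\begin{thm}\label{thm:lower}
For every sufficiently large $n$ there is a diversity of negative type on $n$ points for which every embedding into $L_1$ has distortion at least $n^{1/100}$.
\end{thm}
\begin{proof}
We have $M=2^{(1-H(1/5)+o(1))N}$ and $\kappa=2^{(1-H(2/5)+o(1))N}$. Put
\[\Lambda=\frac{3\kappa\sum_w\delta(A_w)+4M\sum_x\delta(B_x)}{\sum_y\delta(C_y)}.\]
By Proposition~\ref{prop:values},
\[\Lambda\le2^{(H(11/30)-H(2/5)+o(1))N}+2^{(\gamma-H(1/5)+o(1))N}.\]
To six decimal places,
\begin{align*}
H(2/5)&=0.970951,&H(11/30)&=0.948078,\\
H(1/5)&=0.721928,&\gamma&=0.704008.
\end{align*}
For large $N$ it follows that
\begin{equation}\label{eq:ratio}
\Lambda\le2^{-0.0179N}\qquad\mbox{and}\qquad|X|=2^NV(r)\le2^{1.722N}.
\end{equation}

Given $n$, let $N$ be the largest multiple of $60$ with $2^{1.722N}\le n$, and let $Y\subseteq\Re^Q$ be any set of $n$ points containing $\psi(X)$. With the circumradius \eqref{eq:simplex}, the set $Y$ is a diversity of negative type. Suppose that $\phi$ embeds it into $L_1$ with distortion $D$. By Proposition~\ref{prop:basic}(a), the function $\eta(A)=\delta_1(\phi(\psi(A)))$ is a cut sum on $X$, and $\delta\le\eta\le D\delta$. Substituting these bounds into \eqref{eq:poincare} gives $1\le D\Lambda$. Therefore
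\[\log_2D\ge0.0179N\ge0.0179\Big(\frac{\log_2n}{1.722}-60\Big)\ge\frac{\log_2n}{100}\]
when $n$ is large.
\end{proof}

\section{An upper bound}

Throughout this section $(X,\delta)$ is a diversity of negative type on $n\ge2$ points, represented by sets $S_x$ as in Proposition~\ref{prop:basic}(b). We put
\[q=n^{1/3},\qquad L=1+\ln n.\]

For $\sigma>0$, call a set $A\subseteq X$ {\em $\sigma$-independent} if it has an ordering $a_0,\ldots,a_k$ with
\[\mu\Big(S_{a_i}\setminus\bigcup_{j<i}S_{a_j}\Big)\ge\sigma\qquad\mbox{for }i=1,\ldots,k.\]
Every subset $A'$ of such a set is again $\sigma$-independent, and satisfies $\delta(A')\ge\sigma(|A'|-1)$. For each $\sigma$ we construct a cut sum which is large on all $\sigma$-independent sets. We then add these over the scales $\sigma=2^j$.

The first ingredient handles very large independent sets. It greedily removes sets which are large but cheap, in the spirit of the sketches of set functions in \cite{BDFKNR}.

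\begin{lem}\label{lem:prune}
Let $\sP$ be a partition of $X$ into cells of diameter at most $1/4$, and let $\sC\subseteq\sP$. There is a cut sum $\pi_\sC\le n$ with the following properties.
\begin{enumerate}
\item[(a)] For all $B\subseteq X$ we have $\pi_\sC(B)\le q(1+\delta(B))$, and $\pi_\sC(B)=0$ if $\sP$ does not split $B$.
\item[(b)] If $A$ is $1$-independent and $|A|\ge2$, then $\pi_\sC(A)\ge|A\cap\bigcup\sC|-2|\sC|/q$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with all the cells in $\sC$. As long as some set $B$ meets more than $q(1+\delta(B))$ of the remaining cells, discard the remaining cells that it meets. Let $\pi_\sC$ be the sum of $\chi_P$ over the cells $P$ which are never discarded. Then $\pi_\sC\le n$ and (a) holds.

For (b), consider a step in which a set $B$ causes $p$ cells to be discarded. Let $A'$ be the part of $A$ lying in these cells. Each point of $A'$ is within distance $1/4$ of $B$, so \eqref{eq:add} gives
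\[|A'|-1\le\delta(A')\le\delta(B)+|A'|/4.\]
Hence $|A'|\le\frac43(1+\delta(B))\le2p/q$. In total, at most $2|\sC|/q$ points of $A$ lie in discarded cells. Distinct points of $A$ are at distance at least $1$, so they lie in distinct cells, and each of those cells splits $A$. This proves (b).
\end{proof}

For independent sets of intermediate size we use the sets $S_x$ themselves. The previous section shows the difficulty: a set of small diversity can be split by many of the cuts $\{x:e\in S_x\}$. We limit this effect by subtracting from $S_x$ the set of a nearby point, and by ignoring points which lie in crowded cells. There are few crowded cells, so Lemma~\ref{lem:prune} deals with them efficiently.

\begin{prop}\label{prop:scale}
For every $\sigma>0$ there is a cut sum $\eta_\sigma$ with the following properties.
\begin{enumerate}
\item[(a)] $\eta_\sigma(A)\ge\sigma|A|/20$ for every $\sigma$-independent $A$ with $|A|\ge2$.
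\item[(b)] $\eta_\sigma(B)\le150\,qL\,\delta(B)$ for all $B\subseteq X$.
\item[(c)] $\eta_\sigma(B)\le4n\sigma$ for all $B\subseteq X$, and $\eta_\sigma(B)=0$ if $\delta(B)\le\sigma/(8n^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
By rescaling $\mu$ we may assume that $\sigma=1$. Apply Lemma~\ref{lem:partition} three times, with $\Delta=q$, $\Delta=1/4$ and $\Delta=1/(4n)$. For $j=1,2,3$ let $\sP_j$ be the common refinement of the first $j$ of these partitions, and let $I_j(B)$ be the indicator of the event that $\sP_j$ splits $B$. Then
\begin{equation}\label{eq:split}
\E I_1(B)\le\frac{4L}q\delta(B),\qquad\E I_2(B)\le20L\,\delta(B),\qquad\E I_3(B)\le36nL\,\delta(B).
\end{equation}

Call a cell of $\sP_2$ {\em small} if it has at most $q$ points and {\em large} otherwise. Let $\sC$ be the set of large cells, so that $|\sC|\le n/q=q^2$. Choose a representative point in each cell of $\sP_1$ and in each cell of $\sP_3$. Write $u(x)$ for the representative of the cell of $\sP_1$ containing $x$, and $v(x)$ for that of the cell of $\sP_3$. Put
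\[T_x=\begin{cases}S_{v(x)}\setminus S_{u(x)}&\mbox{if $x$ lies in a small cell,}\\ \emptyset&\mbox{otherwise.}\end{cases}\]
The points $u(x)$ and $v(x)$ lie in the same cell of $\sP_1$, so $\mu(T_x)\le q$. Define the cut sum
\[\zeta(B)=\int_\Omega\chi_{\{x:e\in T_x\}}(B)\,d\mu(e)=\mu\Big(\bigcup_{x\in B}T_x\setminus\bigcap_{x\in B}T_x\Big).\]
Using Lemma~\ref{lem:cap}, and Lemma~\ref{lem:prune} with $\sP=\sP_2$, let
\[\xi_1=\Big[\zeta+q^2\sum_{P\in\sP_1}\chi_P\Big]_{q^2},\qquad\xi_2=\Big[q\sum_{P\in\sP_2}\chi_P\Big]_q,\qquad\xi_3=\pi_\sC,\qquad\xi_4=\pi_{\sP_2}.\]
Finally let $\eta_1=\E(\xi_1+\xi_2+\xi_3+\xi_4)$.

\medskip
(a) Fix any outcome of the partitions. Let $A$ be $1$-independent with $|A|\ge2$, and let $A'$ be the part of $A$ lying in small cells. Since $\sP_2$ splits $A$, and since $|\sC|\le q^2$ and $|\sP_2|\le q^3$, Lemmas~\ref{lem:cap} and~\ref{lem:prune} give
\begin{equation}\label{eq:three}
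\xi_2(A)\ge q/4,\qquad\xi_3(A)\ge|A\setminus A'|-2q,\qquad\xi_4(A)\ge|A|-2q^2.
\end{equation}
We claim that also
\begin{equation}\label{eq:xi1}
\xi_1(A)\ge\tfrac14\min\{q^2,|A'|-3q\}.
\end{equation}
This is clear if $\sP_1$ splits $A$ or if $A'=\emptyset$. Otherwise $A$ lies in one cell of $\sP_1$, with representative $u$, and
\[\zeta(A)\ge\zeta(A')\ge\mu\Big(\bigcup_{x\in A'}T_x\Big)-q=\delta(v(A')\cup\{u\})-q.\]
Every $x$ is within distance $1/(4n)$ of $v(x)$, so \eqref{eq:add} gives $\delta(v(A'))\ge\delta(A')-1/4\ge|A'|-5/4$. Hence $\zeta(A)\ge|A'|-3q$, and \eqref{eq:xi1} follows from Lemma~\ref{lem:cap}.

If $|A'|-3q\le q^2$, then \eqref{eq:three} and \eqref{eq:xi1} give
\[|A|\le4\xi_1(A)+\xi_3(A)+5q\le4\xi_1(A)+\xi_3(A)+20\xi_2(A).\]
If not, then $\xi_1(A)\ge q^2/4$, and so $|A|\le\xi_4(A)+8\xi_1(A)$. In both cases $|A|\le20\sum_i\xi_i(A)$. Taking expectations proves (a).

\medskip
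(b) Let $B$ be non-empty. We bound $\xi_1(B)$ according to the first partition which splits $B$. There are four cases.
\begin{itemize}
\item $\sP_1$ splits $B$. We use the bound $\xi_1(B)\le q^2$.
\item $\sP_2$ splits $B$ but $\sP_1$ does not. Then $u(x)$ takes a single value $u$ on $B$, and by \eqref{eq:add},
\[\xi_1(B)\le\zeta(B)\le\delta(v(B)\cup\{u\})\le\delta(B)+\tfrac14+q\le\delta(B)+2q.\]
\item $\sP_3$ splits $B$ but $\sP_2$ does not. If $B$ lies in a large cell, then $\xi_1(B)=0$. Otherwise $|B|\le q$, and for any $b\in B$ we have
\[\xi_1(B)\le\zeta(B)\le\sum_{x\in B}\mu(T_x\triangle T_b)\le\sum_{x\in B}2\rho(v(x),v(b))\le2q\,\delta(B)+\frac qn.\]
\item $\sP_3$ does not split $B$. Then $T_x$ is the same for all $x\in B$, so $\xi_1(B)=0$.
\end{itemize}
Combining these cases with \eqref{eq:split}, we obtain
\begin{align*}
\E\xi_1(B)&\le q^2\,\E I_1(B)+\delta(B)+2q\,\E I_2(B)+2q\,\delta(B)+\frac qn\E I_3(B)\\
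&\le83\,qL\,\delta(B).
\end{align*}
Furthermore $\xi_2(B)\le qI_2(B)$, while $\xi_3(B)$ and $\xi_4(B)$ are each at most $qI_2(B)+q\,\delta(B)$ by Lemma~\ref{lem:prune}(a). These three terms have total expectation at most $62\,qL\,\delta(B)$, which proves (b).

\medskip
(c) Each $\xi_i$ is at most $n$. If $\delta(B)\le1/(8n^2)$, then none of the partitions splits $B$, and every $\xi_i(B)$ is zero.
\end{proof}

\begin{thm}\label{thm:upper}
Every diversity of negative type on $n\ge2$ points embeds into $L_1$ with distortion $O(n^{1/3}\log^2n)$.
\end{thm}
\begin{proof}
Let $\eta=40\sum_\sigma\eta_\sigma$, where $\sigma$ runs over the numbers $2^j$ with $j\in\mathbb Z$.

Let $|B|\ge2$. By Proposition~\ref{prop:scale}(c), the terms $\eta_\sigma(B)$ with $\sigma\ge8n^2\delta(B)$ vanish, and those with $\sigma\le\delta(B)/n$ sum to at most $8\delta(B)$. There are $O(\log n)$ other terms, each at most $150\,qL\,\delta(B)$. So the series converges to a cut sum, and
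\[\eta(B)\le O(n^{1/3}\log^2n)\,\delta(B).\]

Conversely, let $A=\{a_0,\ldots,a_k\}$ and put $t_i=\mu(S_{a_i}\setminus\bigcup_{j<i}S_{a_j})$ for $i\ge1$. Then $\delta(A)=\sum_{i=1}^kt_i$. The set
\[A^\sigma=\{a_0\}\cup\{a_i:i\ge1,\ \sigma\le t_i<2\sigma\}\]
is $\sigma$-independent. By Proposition~\ref{prop:scale}(a) and monotonicity,
\[\delta(A)\le\sum_\sigma2\sigma(|A^\sigma|-1)\le40\sum_\sigma\eta_\sigma(A^\sigma)\le\eta(A).\]
Proposition~\ref{prop:basic}(a) now gives the embedding.
\end{proof}

\section{Sparsest cuts and symmetric kernels}

We turn to the two applications. An instance of {\em hypergraph sparsest cut} \cite{BT14,JS} consists of non-negative supply weights $\alpha_A$ and demand weights $\beta_A$ on the subsets $A$ of a vertex set $X$. The aim is to minimize
\[\Phi(\eta)=\frac{\sum_A\alpha_A\,\eta(A)}{\sum_A\beta_A\,\eta(A)}\]
over all cuts $\eta=\chi_U$ for which the denominator is positive. The {\em negative-type relaxation} minimizes $\Phi$ over all functions $\eta(A)=R(\psi(A),K_d)$, where $d$ and $\psi:X\to\Re^d$ are arbitrary. These include the cuts, as we see by taking $d=1$. The {\em integrality gap} is the ratio of the first optimum to the second.

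\begin{cor}\label{cor:gap}
On $n$ vertices, the integrality gap of the negative-type relaxation is $O(n^{1/3}\log^2n)$. For infinitely many $n$ there is an instance with $n$ vertices and fewer than $n$ hyperedges whose integrality gap is at least $n^{1/100}$.
\end{cor}
\begin{proof}
The minimum of $\Phi$ over cut sums equals its minimum over cuts. The first assertion therefore follows from Theorem~\ref{thm:upper}, applied to $\psi(X)$.

For the second, take the set $X$ of Section~2. Use the sets $A_w$ and $B_x$ as supply hyperedges, with weights $3\kappa$ and $4M$, and the sets $C_y$ as demand hyperedges with weight $1$. There are $3\cdot2^N<|X|$ hyperedges. Every cut has $\Phi\ge1$ by Proposition~\ref{prop:poincare}, while $\Phi(\delta)=\Lambda\le|X|^{-1/100}$ by \eqref{eq:ratio}.
\end{proof}

Both sides of the instance need large hyperedges. When either the supply or the demand is a graph, the relaxation over all diversities already has gap $O(\log n)$ \cite{JS}.

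The $L_1$ diversity is a sum of circumradii whose kernels are segments. Our lower bound extends to much more general sums. Say that a convex body $K$ has {\em asymmetry} at most $s$ if $-K$ is contained in a translate of $sK$. Balls and parallelotopes have asymmetry $1$, while a $d$-dimensional simplex has asymmetry $d$.

\begin{cor}\label{cor:kernels}
Let $(Y,\delta)$ be the $n$-point diversity of Theorem~\ref{thm:lower}. Let $\eta(A)=\sum_iR(\phi_i(A),K^{(i)})$ be a finite sum, where the maps $\phi_i$ are arbitrary and every kernel $K^{(i)}$ has asymmetry at most $s$. If $\delta\le\eta\le D\delta$, then $sD=\Omega(n^{1/100}/\log n)$.
\end{cor}
\begin{proof}
Let $K$ have asymmetry at most $s$, and for non-empty finite $A$ let $\lambda=\max_{a,b\in A}R(\{a,b\},K)$. For any $a\in A$ we have $A-a\subseteq\lambda(K-K)$, and $K-K$ lies in a translate of $(1+s)K$. Hence
\[\lambda\le R(A,K)\le(1+s)\lambda.\]
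Each term of $\eta$ is thus within a factor $1+s$ of the diameter function of a metric space with at most $n$ points. Such diameter diversities embed into $L_1$ with distortion $O(\log n)$ \cite[Theorem 1.3]{JS}. Adding these embeddings, we find that $\delta$ embeds into $L_1$ with distortion $O(sD\log n)$. Now apply Theorem~\ref{thm:lower}.
\end{proof}

\section{Open problems}

The main remaining question is the correct exponent. The construction in Section~2 was chosen for ease of verification, and we do not expect $1/100$ to be optimal. We also know of no example for which the exponent $1/3$ in Theorem~\ref{thm:upper} is attained.

A second question concerns dimension. Formula \eqref{eq:simplex} is within a factor $d$ of an $L_1$ diversity, up to constants, so polynomial distortion can only occur in polynomially large dimension. Our examples have $d=2^N<n$. It would be interesting to find the worst-case distortion as a function of both $n$ and $d$.

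Finally, Corollary~\ref{cor:gap} concerns one relaxation. Is there a natural strengthening of negative type which implies inequalities such as \eqref{eq:poincare}, and which has a substantially smaller integrality gap?

\end{document}
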